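\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{M}}}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Quadratic optimisation over Stiefel manifolds]{The algebraic degree of quadratic optimisation over Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedman and Ho\c{s}ten observed in experiments that a sum of general quadratic forms in the columns of an orthonormal frame has as many complex critical points as a sum of general diagonal forms. We prove this, and we give a formula for the number of critical points for frames of every size.
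\end{abstract}
\maketitle

\section{Introduction}

Fix integers $k\geq 1$ and $n\geq 0$, put $d=k(k+1)/2$, and let
$$
X_{k,n}=\left\{\left.Z\in\CC^{n\times k}\right|Z^TZ=I_k\right\}
$$
be the complexified {\em Stiefel manifold}. It is empty for $n<k$ and smooth of pure dimension $nk-d$ for $n\geq k$. Given symmetric $n\times n$ matrices $A_1,\dots,A_k$, the {\em heterogeneous quadratics problem} asks to minimise
\begin{equation}\label{eq:hetero}
Z_1^TA_1Z_1+\dots+Z_k^TA_kZ_k
\end{equation}
over the real points of $X_{k,n}$, where $Z_i$ is the $i$th column of $Z$. The number of complex critical points for sufficiently general data is the {\em algebraic degree} of this problem.\bigskip

We determine this degree for all $k$ and $n$. We also show that it does not change when the $A_i$ are taken diagonal, or when \eqref{eq:hetero} is replaced by a general polynomial of degree two in the entries of $Z$.\bigskip

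The case $k=1$ is the eigenvalue problem. The critical points of $z^TAz$ on the sphere are the $2n$ unit eigenvectors of $A$, and an orthogonal change of coordinates makes $A$ diagonal. For $k\geq2$, the critical points are no longer eigenvectors, and no change of coordinates makes $k$ general matrices diagonal at once.\bigskip

In \cite[Section 4]{FH}, Friedman and Ho\c{s}ten compute the degree numerically for small $k$ and $n$, and conjecture that it equals $8\sum_{j=1}^{n-1}j^2$ for $k=2$. They also find that general diagonal $A_i$ give the same count in their experiments. They leave this unproved, and show by a Gr\"obner basis computation that the diagonal count is $40$ for $(k,n)=(2,3)$.

The general formulas of polynomial optimisation do not apply here, because the equations $Z^TZ=I_k$ are special. For $d$ general quadratic constraints the degree would be $2^d\binom{nk}{d}$ by \cite{NR}, which is $160$ for $(k,n)=(2,3)$. Two related invariants of $X_{k,n}$ are known: its degree \cite{BG}, and its Euclidean distance degree for the Frobenius norm, which is $2^k$ \cite{LLY}.\bigskip

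Our argument rests on two observations.
\begin{itemize}
\item[(1)] Any linear space of quadrics containing the diagonal ones gives the same count. So we may replace \eqref{eq:hetero}, which is a sum over the columns of $Z$, by a sum over its rows.
\item[(2)] For a sum over the rows, each row imposes one condition on the symmetric $k\times k$ matrix of Lagrange multipliers. On the Lagrangian Grassmannian, these are $n$ Schubert conditions in general position.
\end{itemize}
Thus $n$ enters only as an exponent, in a calculation on a variety that depends on $k$ alone.\bigskip

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:two} we solve the diagonal problem for $k=2$ by hand. Section~\ref{sec:diag} establishes (1) for an arbitrary smooth affine variety, and Section~\ref{sec:proof} carries out the calculation in (2). We end in Section~\ref{sec:examples} with explicit values.

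\section{Main results}\label{sec:main}

We write $z_{ji}$ for the entries of $Z$ and call $\sum_{j,i}a_{ji}z_{ji}^2$ a {\em diagonal form}. On the polynomial ring in $x_1,\dots,x_k$, let $s_0$ change the sign of $x_1$, and for $1\leq i<k$ let $s_i$ interchange $x_i$ and $x_{i+1}$. Define operators
$$
\partial_0g=\frac{g-s_0g}{2x_1},\qquad \partial_ig=\frac{g-s_ig}{x_{i+1}-x_i}\quad(1\leq i<k),\qquad T_i=\partial_i-s_i\quad (0\leq i<k).
$$

\begin{main}
Let $L$ be a linear space of polynomials of degree at most two on $\CC^{n\times k}$ that contains all diagonal forms. Then a sufficiently general $q\in L$ has only non-degenerate critical points on $X_{k,n}$. Their number $N(k,n)$ does not depend on $L$, and it is the constant term of
$$
(1+T_0)(1+T_1T_0)\cdots(1+T_{k-1}\cdots T_1T_0)\prod_{i=1}^k(1+2x_i)^n.
$$
\end{main}

\begin{re}
The functions \eqref{eq:hetero} form such a space $L$, and so do those among them with diagonal $A_i$. This proves the observation of Friedman and Ho\c{s}ten. Changing the signs of the columns acts freely on the critical points of \eqref{eq:hetero}, so the corresponding problem on the flag variety has degree $N(k,n)/2^k$.
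\end{re}

\begin{re}
Taking for $L$ all polynomials of degree at most two, we find that $N(k,n)$ is the generic Euclidean distance degree \cite{DHOST} of $X_{k,n}$. Taking diagonal forms plus linear forms, we find that it is the degree of the weighted Procrustes problem $\min\sum w_{ji}(z_{ji}-u_{ji})^2$.
\end{re}

\begin{re}
Non-degenerate critical points persist under perturbation. Hence every real quadratic polynomial has at most $N(k,n)$ non-degenerate critical points on the real Stiefel manifold. We do not claim that this bound is attained.
\end{re}

The dependence on $n$ is as follows. Let $N^\circ(k,r)$ be the number of critical points {\em without zero rows} of a sufficiently general diagonal form on $X_{k,r}$.

\begin{thm}\label{thm:poly}
For all $k\geq 1$ and $n\geq0$ we have
$$
N(k,n)=\sum_{r=k}^{d}N^\circ(k,r)\binom nr .
$$
This is a polynomial in $n$ of degree $d$, with leading coefficient $2^d/\prod_{i=1}^k(2i-1)^{k+1-i}$. In particular, $N(1,n)=2n$ and
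\begin{align*}
N(2,n)&=8\binom n2+16\binom n3=8\sum_{j=1}^{n-1}j^2,\\
N(3,n)&=80\binom n3+640\binom n4+1536\binom n5+1024\binom n6.
\end{align*}
\end{thm}

The formula for $N(2,n)$ is the one conjectured in \cite{FH}.

\section{Interlude: frames of two vectors}\label{sec:two}

Let $\Sym_k$ be the space of complex symmetric $k\times k$ matrices, and let $z_1,\dots,z_n\in\CC^k$ be the rows of $Z$, written as column vectors. For $D=(D_1,\dots,D_n)\in\Sym_k^n$, put
$$
q_D(Z)=z_1^TD_1z_1+\dots+z_n^TD_nz_n.
$$
The diagonal forms are the $q_D$ with all $D_j$ diagonal. A matrix $Z$ is a critical point of $q_D$ on $X_{k,n}$ if and only if there is a multiplier $\Lambda\in\Sym_k$ with
\begin{equation}\label{eq:lagrange}
(D_j-\Lambda)z_j=0\quad\text{for all }j,\qquad z_1z_1^T+\dots+z_nz_n^T=I_k.
\end{equation}
Zero rows drop out of these equations. So for general diagonal data, sorting the critical points by their set of non-zero rows shows that there are
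\begin{equation}\label{eq:support}
\sum_{r\geq k}N^\circ(k,r)\binom nr
\end{equation}
of them.

Now take $k=2$ and $D_j=\diag(a_j,b_j)$ with general entries. On $X_{2,2}=\OO_2$, the function $q_D$ is a constant plus $(a_1-b_1-a_2+b_2)z_{11}^2$. Its critical points are the $8$ signed permutation matrices, and their multipliers are diagonal.

For more rows, write $\Lambda=\left(\begin{smallmatrix}\lambda&\mu\\ \mu&\nu\end{smallmatrix}\right)$. If $z_j\neq0$, then $(a_j-\lambda)(b_j-\nu)=\mu^2$, which is a linear equation in $\lambda$, $\nu$ and $\lambda\nu-\mu^2$. Four general equations of this kind have no solution, so $N^\circ(2,r)=0$ for $r\geq 4$. Three of them determine $\lambda$, $\nu$ and $\mu^2$. Here $\mu\neq0$, since otherwise two of the $a_j$ or two of the $b_j$ would coincide. So there are two choices for $\Lambda$.

For each choice, the kernels of the three matrices $D_j-\Lambda$ are spanned by the pairwise independent vectors $v_j=(\mu,a_j-\lambda)^T$. Hence $I_2=\sum t_jv_jv_j^T$ for unique $t_1,t_2,t_3$. No $t_j$ vanishes, because a critical point with two non-zero rows has $\mu=0$. Thus $z_j=\pm\sqrt{t_j}\,v_j$, and $N^\circ(2,3)=2\cdot 2^3=16$. The diagonal count is therefore $8\binom n2+16\binom n3$.

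\section{General versus diagonal quadrics}\label{sec:diag}

In this section, $X\subseteq\CC^m$ is any smooth closed subvariety of pure dimension $\delta$, and the diagonal forms are $q_a=\sum_j a_jz_j^2$ with $a\in\CC^m$.

By resolution of singularities, there is a smooth projective variety $\overline X$, containing $X$ as a dense open subset, such that $\Delta=\overline X\setminus X$ is a simple normal crossing divisor and the inclusion extends to a morphism $\overline X\to\PP^m$. As $X$ is closed in $\CC^m$, the preimage of the hyperplane $z_0=0$ at infinity is $\Delta$. Let $\mathcal L$ be the pull-back of $\mathcal O(2)$. A polynomial $q$ of degree at most two has a homogenisation $\hat q$, which we view as a section of $\mathcal L$. By a {\em stratum} we mean a connected component of an intersection of one or more components of $\Delta$.

\begin{de}
We call $q$ {\em transversal at infinity} if the restriction of $\hat q$ to each stratum is transversal to the zero section.
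\end{de}

The strata are projective, so this is an open condition on $q$. The squares $z_1^2,\dots,z_m^2$ have no common zero on $\Delta$. By Bertini's theorem, the condition therefore holds for a sufficiently general diagonal form.

The next lemma is a version of a known principle; compare \cite{STV,MRW}, and see \cite{CHKS} for the use of logarithmic forms. We need it for functions that are not general.

\begin{lm}\label{lm:count}
If $q$ is transversal at infinity, then the critical scheme of $q|_X$ is finite of length
$$
N(X):=\int_{\overline X}c_\delta\left(\Omega^1_{\overline X}(\log\Delta)\otimes\mathcal L\right).
$$
If moreover $0$ is a regular value of $q|_X$, then $N(X)=(-1)^\delta\chi(\{z\in X\mid q(z)\neq0\})$.
\end{lm}
\begin{proof}
Near a point $p\in\Delta$, choose coordinates in which $\Delta$ is $y_1\cdots y_l=0$, and trivialise $\mathcal L$ so that $z_0^2=\prod y_j^{m_j}$ with all $m_j>0$. Then
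$$
z_0^2\,dq=d\hat q-\hat q\sum_{j=1}^l m_j\frac{dy_j}{y_j}.
$$
So $z_0^2\,dq$ is a global section of $\Omega^1_{\overline X}(\log\Delta)\otimes\mathcal L$. At $p$, its coefficient at $dy_j/y_j$ is $-m_j\hat q(p)$. If $\hat q(p)=0$, then its remaining coefficients are the derivatives of $\hat q$ along the stratum $y_1=\dots=y_l=0$, and these are not all zero. Hence the section has no zeros on $\Delta$. Its zero scheme is then both projective and affine, so it is finite, and its length is the top Chern number.

If $0$ is a regular value, then the divisor $H$ of $\hat q$ is smooth and $\Delta+H$ has simple normal crossings. The logarithmic Gauss--Bonnet formula gives
$$
(-1)^\delta\chi(X\setminus H)=\int c\left(\Omega^1_{\overline X}(\log(\Delta+H))\right)=\int\frac{c\left(\Omega^1_{\overline X}(\log\Delta)\right)}{1-c_1(\mathcal L)}=N(X).\qedhere
$$
\end{proof}

The differentials of the diagonal forms do not span the cotangent space where a coordinate vanishes, so non-degeneracy needs an argument.

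\begin{lm}\label{lm:morse}
For sufficiently general $a\in\CC^m$, all critical points of $q_a$ on $X$ are non-degenerate.
\end{lm}
\begin{proof}
Partition $X$ into finitely many smooth, irreducible, locally closed subsets $Y$ on which two things are constant: the support $E=\{j\mid z_j\neq0\}$, and the dimension $e$ of the projection of $T_zX$ to $\CC^E$. This projection contains $T_zY$, so $e\geq\dim Y$. It suffices to treat the critical points lying in one such $Y$.

Write $a=(b,b')\in\CC^E\times\CC^{E^c}$. A point $z\in Y$ is critical on $X$ if and only if $\sum_{j\in E}b_jz_jv_j=0$ for all $v\in T_zX$. These are $e$ independent linear conditions on $b$. If $e>\dim Y$, then for general $b$ there is no such point.

Suppose that $e=\dim Y$. Then $T_zX$ projects onto $T_zY$, and hence $T_zX\cap\CC^E=T_zY$. The differentials of the $z_j^2$ with $j\in E$ span the cotangent spaces of $Y$. By Sard's theorem, for general $b$ the function $q_{(b,0)}|_Y$ has finitely many critical points, all non-degenerate. Fix such a $b$, and a point $z\in Y$ that is critical on $X$.

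The Hessian of $q_{(b,\tau b')}|_X$ at $z$ is $H_0+\tau H_1$, where $H_0$ is non-degenerate on $T_zY$ and $H_1(v)=2\sum_{j\notin E}b'_jv_j^2$. The form $H_1$ descends to $T_zX/T_zY$, which embeds in $\CC^{E^c}$. By the Cauchy--Binet formula, it is non-degenerate there for general $b'$. Then $\det(H_0+\tau H_1)$ is a non-zero polynomial in $\tau$: its leading coefficient is the product of the determinants of $H_0$ on $T_zY$ and of $H_1$ on the quotient.

So for general $b$, the $b'$ for which a degenerate critical point occurs in $Y$ lie in a proper closed subset. The set of all such $a$ is constructible, and therefore not dense.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $L$ be a linear space of polynomials of degree at most two that contains all diagonal forms. Then a sufficiently general $q\in L$ is transversal at infinity and has exactly $N(X)$ critical points on $X$, all non-degenerate.
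\end{prop}
\begin{proof}
Over the open set of $q\in L$ that are transversal at infinity, the critical schemes form a proper family, by the proof of Lemma~\ref{lm:count}. So those $q$ without degenerate critical points form an open subset. It contains a general diagonal form by Lemma~\ref{lm:morse}, and Lemma~\ref{lm:count} gives the count.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

By Proposition~\ref{prop:transfer}, it remains to compute $N(k,n):=N(X_{k,n})$, and we may use the functions $q_D$ for this.

For a constructible function $\varphi$, we write $\chi(\varphi)$ for its integral with respect to the Euler characteristic. Such integrals can be computed fibre by fibre, and a variety with a torus action has the same Euler characteristic as its fixed locus. For a quadratic form $Q$ of rank $\rho$ on a complex vector space, we have
\begin{equation}\label{eq:quadric}
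\chi(\{Q\neq c\})=(-1)^\rho\quad\text{if }c\neq0,\qquad \chi(\{Q\neq0\})=0.
\end{equation}
Indeed, $\{Q=c\}$ is homotopy equivalent to the sphere $S^{\rho-1}$ for $c\neq 0$, and contractible for $c=0$.

Let $\LG$ be the variety of Lagrangian subspaces of $\CC^k\oplus\CC^k$ for the standard symplectic form $\omega$. It has dimension $d$ and is homogeneous under $G=\Sp_{2k}$. Identifying a matrix with its graph makes $\Sym_k$ a dense open subset of $\LG$. We put
$$
U=\{\Lambda\in\Sym_k\mid\Tr\Lambda\neq0\}\subseteq\LG,\qquad \nu_F(S)=(-1)^{\dim(S\cap F)}\quad\text{for }F,S\in\LG.
$$
For matrices $F$ and $\Lambda$, this gives $\nu_F(\Lambda)=(-1)^{\dim\ker(F-\Lambda)}$.

The first step exchanges $Z$ for the multiplier. It is a Fourier transform for constructible functions in the spirit of \cite{Bry}.

\begin{lm}\label{lm:exchange}
For sufficiently general $D\in\Sym_k^n$, we have $N(k,n)=(-1)^d\chi(\one_U\,\nu_{D_1}\cdots\nu_{D_n})$.
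\end{lm}
\begin{proof}
Adding $cI_k$ to every $D_j$ changes $q_D$ on $X_{k,n}$ by the constant $kc$. So for general $D$, the function $q_D$ is transversal at infinity and has $0$ as a regular value. Let $W\subseteq\CC^{n\times k}\times\Sym_k$ be the set where
$$
q_D(Z)+\Tr\left(\Lambda(I_k-Z^TZ)\right)=\Tr\Lambda+\sum_{j=1}^nz_j^T(D_j-\Lambda)z_j
$$
is non-zero.

Over $Z\notin X_{k,n}$, the fibre of $W$ is the complement of an affine hyperplane and has Euler characteristic $0$. Over $Z\in X_{k,n}$, it is $\Sym_k$ if $q_D(Z)\neq0$ and empty otherwise. Hence $\chi(W)=(-1)^{nk-d}N(k,n)$ by Lemma~\ref{lm:count}. This also holds for $n<k$, where both sides vanish.

On the other hand, by \eqref{eq:quadric}, the fibre over $\Lambda$ has Euler characteristic
$$
\one_U(\Lambda)\prod_j(-1)^{\operatorname{rank}(D_j-\Lambda)}=(-1)^{nk}\,\one_U(\Lambda)\prod_j\nu_{D_j}(\Lambda).\qedhere
$$
\end{proof}

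To evaluate this integral we use Chern--Schwartz--MacPherson classes \cite{Mac}. On a smooth projective variety $M$, every constructible function $\varphi$ has a class $\csm(\varphi)\in H^*(M,\mathbb Q)$ with $\int\csm(\varphi)=\chi(\varphi)$. This class is additive in $\varphi$, commutes with push-forward, and equals $c(TM)/(1+[H])$ for the indicator function of the complement of a smooth divisor $H$. Put $\ssm(\varphi)=\csm(\varphi)/c(TM)$.

By \cite[Theorem 1.2]{Sch}, the class $\ssm$ is multiplicative on functions that are constructible with respect to transversal Whitney stratifications. Together with Kleiman's theorem \cite{Kle}, this gives, for constructible $\varphi,\psi$ on $\LG$,
\begin{equation}\label{eq:product}
\csm(\varphi\cdot g\psi)=\csm(\varphi)\,\ssm(\psi)\qquad\text{for sufficiently general }g\in G.
\end{equation}

Let $\mathcal S$ be the tautological bundle on $\LG$, and let $x_1,\dots,x_k$ be the Chern roots of $\mathcal S^*$. Since $\CC^{2k}/\mathcal S\cong\mathcal S^*$, the symmetric polynomials of positive degree in $x_1^2,\dots,x_k^2$ vanish in $H^*(\LG,\mathbb Q)$.

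\begin{lm}\label{lm:nu}
For every $F\in\LG$, we have $\ssm(\nu_F)=\prod_{i=1}^k(1-2x_i)$.
\end{lm}
\begin{proof}
Let $F'\in\LG$ be general, and let $J$ be the involution that is $1$ on $F$ and $-1$ on $F'$. The bilinear form $\beta(y,z)=\omega(y,Jz)$ on $\CC^{2k}$ is symmetric and non-degenerate. Its restriction to $S\in\LG$ has radical $S\cap JS=(S\cap F)\oplus(S\cap F')$. So if $\rho(S)$ is the rank of this restriction, then $\nu_F\nu_{F'}=(-1)^{k-\rho}$.

Let $\pi\colon\PP(\mathcal S)\to\LG$ be the bundle of lines in $\mathcal S$, and put $\zeta=c_1(\mathcal O(1))$. The map $\PP(\mathcal S)\to\PP^{2k-1}$ is smooth, being equivariant with homogeneous target. Hence $\beta(z,z)=0$ defines a smooth divisor $H$ of class $2\zeta$. The fibre of $\PP(\mathcal S)\setminus H$ over $S$ is doubly covered by $\{z\in S\mid\beta(z,z)=1\}$, so its Euler characteristic is $(1-(-1)^{\rho(S)})/2$. Therefore
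$$
\ssm\left((-1)^\rho\right)=1-2\,\pi_*\frac{\prod_i(1+\zeta-x_i)}{1+2\zeta}.
$$
The push-forward is the sum of the residues at $\zeta=x_1,\dots,x_k$ of
$$
\frac{1}{1+2\zeta}\prod_{i}\frac{1+\zeta-x_i}{\zeta-x_i}.
$$
All finite residues of this function add up to $\frac12$, and the one at $\zeta=-\frac12$ is $\frac{(-1)^k}2\prod_i\frac{1-2x_i}{1+2x_i}$. Using \eqref{eq:product} and $\prod_i(1-4x_i^2)=1$, we find
$$
\ssm(\nu_F)^2=\ssm(\nu_F\nu_{F'})=\prod_i\frac{1-2x_i}{1+2x_i}=\prod_i(1-2x_i)^2.
$$
Both $\ssm(\nu_F)$ and $\prod_i(1-2x_i)$ have constant term $1$, so they are equal.
\end{proof}

Next we determine $\csm(\one_U)$. A {\em Schubert cell} in $\LG$ is obtained by fixing an isotropic flag $F_1\subset\dots\subset F_k$ and prescribing the numbers $\dim(S\cap F_j)$.

\begin{lm}\label{lm:cell}
If $C$ is a Schubert cell for a sufficiently general flag, then $\chi(C\cap U)=(-1)^{\dim C}$.
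\end{lm}
\begin{proof}
The space $F_k$ is the graph of a matrix $F$ with $t:=-\Tr F\neq0$, and $F_j$ is the graph of the restriction of $F$ to a non-degenerate subspace $E_j\subseteq\CC^k$. After conjugating by $\OO_k$, which preserves $U$, we may assume that $E_j$ is spanned by the first $j$ basis vectors.

Put $M=\Lambda-F$. The condition $\Lambda\in C$ prescribes the rank of the first $j$ columns of $M$ for every $j$. In other words, it prescribes the rank $r$ of $M$ and the pivot columns of its reduced row echelon form $R\in\CC^{r\times k}$. Such matrices are uniquely of the form $M=R^TYR$ with $Y\in\Sym_r$ invertible. So $\dim C=\binom{r+1}2+e$, where $e$ is the number of free entries of $R$. The condition $\Lambda\in U$ reads $\Tr(YRR^T)\neq t$. The lemma now follows from two claims.

{\em Claim 1: for $P\in\Sym_r$, the set of invertible $Y\in\Sym_r$ with $\Tr(YP)\neq t$ has Euler characteristic $(-1)^{\binom{r+1}2}$ if $P$ is invertible, and $0$ otherwise.}

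We may replace $P$ by a congruent matrix. If $P$ is singular, we take its last row to be zero. Scaling the last row and column of $Y$ is then a $\CC^*$-action on our set without fixed points.

If $P$ is invertible, we take it to be the antidiagonal matrix of ones. The connected diagonal torus preserving $P$ acts on our set by congruence, and its fixed points are the antidiagonal $Y$ in the set. After rescaling, these form the variety
$$
V_m=\{y\in(\CC^*)^m\mid y_1+\dots+y_m\neq t\},\qquad m=\lceil r/2\rceil.
$$
Here $V_0$ is a point, and for $m\geq1$ the complement of $V_m$ in $(\CC^*)^m$ is isomorphic to $V_{m-1}$. So $\chi(V_m)=(-1)^m=(-1)^{\binom{r+1}2}$.

{\em Claim 2: the set of $R$ with given pivot columns and $\det(RR^T)\neq0$ has Euler characteristic $(-1)^e$.}

We use induction on the number of columns, the case of no columns being trivial. If the last column is a pivot column, then deleting it together with the last row changes neither $e$ nor $\det(RR^T)$. Otherwise $R=(R'\ v)$ with $v\in\CC^r$ arbitrary, and for $P=R'R'^T$ we have
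$$
\det(RR^T)=\det P+v^T\adj(P)v.
$$
By \eqref{eq:quadric}, the set of $v$ where this is non-zero has Euler characteristic $(-1)^r$ if $\det P\neq0$, and $0$ otherwise. As $R'$ has $e-r$ free entries, the claim follows.
\end{proof}

Fix opposite Borel subgroups $B$ and $B^-$ of $G$. The Weyl group is generated by $s_0,\dots,s_{k-1}$. The $B$-orbits $\Omega_w$ on $\LG$ are Schubert cells, indexed by the minimal representatives $w$ of the cosets modulo $\langle s_1,\dots,s_{k-1}\rangle$, and $\dim\Omega_w$ is the length $\ell(w)$. These representatives have the reduced words
\begin{equation}\label{eq:words}
w=c_{j_1}\cdots c_{j_r},\qquad 1\leq j_1<\dots<j_r\leq k,\quad r\geq 0,\qquad c_j=s_{j-1}\cdots s_1s_0;
\end{equation}
see \cite{PR}. The duality used in the next proof is known from \cite{AMSS}.

\begin{lm}\label{lm:U}
We have $\csm(\one_U)=\sum_w(-1)^{d-\ell(w)}\csm(\one_{\Omega_w})$.
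\end{lm}
\begin{proof}
The classes $\csm(\one_{\Omega_w})$ are unitriangular with respect to the Schubert classes, so they form a basis. Let $\Omega^w$ be the $B^-$-orbit with the same torus-fixed point as $\Omega_w$. It has dimension $d-\ell(w)$. A general $g\in G$ lies in $BB^-$, and then $\Omega_v\cap g\Omega^w\cong\Omega_v\cap\Omega^w$. The latter has one torus-fixed point if $v=w$, and none otherwise. By \eqref{eq:product}, the classes $\ssm(\one_{\Omega^w})$ therefore form the dual basis. So the coefficient of $\csm(\one_{\Omega_w})$ in $\csm(\one_U)$ is
$$
\int\csm(\one_U)\,\ssm(\one_{\Omega^w})=\chi(U\cap g\Omega^w)=(-1)^{d-\ell(w)},
$$
by \eqref{eq:product} and Lemma~\ref{lm:cell}.
\end{proof}

\begin{lm}\label{lm:operators}
For a reduced word $w=s_{i_1}\cdots s_{i_l}$ as in \eqref{eq:words} and a symmetric polynomial $f$, we have
$$
(-1)^l\int_{\LG}\csm(\one_{\Omega_w})\,f(-x_1,\dots,-x_k)=(T_{i_1}\cdots T_{i_l}f)(0).
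$$
\end{lm}
\begin{proof}
On the variety $G/B$ of isotropic flags $0=K_0\subset K_1\subset\dots\subset K_k$, we take $x_i=-c_1(K_{k+1-i}/K_{k-i})$. Forgetting $K_{k-i}$ defines a $\PP^1$-bundle $p_i$. Its relative tangent bundle has class $2x_1$ for $i=0$ and $x_{i+1}-x_i$ for $i\geq1$, and $p_i^*p_{i*}=\partial_i$ by \cite{BGG}.

By \cite[Theorem 1.1 and Proposition 3.5]{AM}, the class $\csm(\one_{\Omega_w})$ is the push-forward to $\LG$ of
$$
(\partial_{i_l}-s_{i_l})\cdots(\partial_{i_1}-s_{i_1})[\mathrm{pt}]\in H^*(G/B,\mathbb Q).
$$
For the Poincar\'e pairing, $\partial_i$ is self-adjoint. The ring involution $s_i$ acts as $-1$ in top degree, so it is skew-adjoint. Hence, for every symmetric polynomial $g$,
$$
\int_{\LG}\csm(\one_{\Omega_w})\,g=\big((\partial_{i_1}+s_{i_1})\cdots(\partial_{i_l}+s_{i_l})g\big)(0).
$$
Finally, conjugation by the substitution $x\mapsto-x$ turns $\partial_i+s_i$ into $-T_i$.
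\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put $f=\prod_i(1+2x_i)^n$. For general $D$, the functions $\nu_{D_j}$ are independent general translates of a single function $\nu_F$. So Lemma~\ref{lm:exchange}, an $n$-fold application of \eqref{eq:product}, and Lemma~\ref{lm:nu} give
\begin{equation}\label{eq:integral}
N(k,n)=(-1)^d\int_{\LG}\csm(\one_U)\,f(-x_1,\dots,-x_k).
\end{equation}
By Lemmas~\ref{lm:U} and~\ref{lm:operators}, this is the sum of $(T_{i_1}\cdots T_{i_l}f)(0)$ over the $2^k$ words \eqref{eq:words}. These are the terms obtained by expanding the product of operators in the Main Theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The coefficients of the degree-$j$ part of $f$ are polynomials in $n$ of degree at most $j$, and the coefficient of $n^j$ in that part is $2^j(x_1+\dots+x_k)^j/j!$. The class $\csm(\one_U)$ has constant term $1$. So by \eqref{eq:integral}, the number $N(k,n)$ is given for all $n\geq0$ by a polynomial with leading term $2^dn^d\deg(\LG)/d!$, where
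$$
\deg(\LG)=\int_{\LG}(x_1+\dots+x_k)^d=\frac{d!}{\prod_{i=1}^k(2i-1)^{k+1-i}}
$$
is the Pl\"ucker degree \cite{Hil}. By the Main Theorem, $N(k,n)$ also equals \eqref{eq:support}. Hence the $N^\circ(k,r)$ are the coefficients of this polynomial in the binomial basis. They vanish for $r>d$, and $N^\circ(k,d)=2^d\deg(\LG)$. The cases $k\leq3$ are evaluated in the next section.
\end{proof}

\section{Examples}\label{sec:examples}

Write $\phi=(1+2x)^n=\sum\phi_px^p$ and $\psi=T_0\phi=\sum\psi_px^p$. Then
$$
\phi_p=2^p\binom np,\qquad\psi_{2p}=\phi_{2p+1}-\phi_{2p},\qquad\psi_{2p+1}=\phi_{2p+1}.
$$

\subsection{Spheres}
For $k=1$, the Main Theorem gives $N(1,n)=\phi_0+\psi_0=2n$.

\subsection{Frames of two vectors}
For $g=\sum g_{ij}x_1^ix_2^j$, the constant term of $(1+T_0)(1+T_1T_0)g$ is
$$
\Phi(g)=g_{10}+g_{01}+g_{20}-g_{11}-g_{02}-g_{30}+g_{12}.
$$
With $g_{ij}=\phi_i\phi_j$ we get
$$
N(2,n)=2\phi_1-\phi_1^2-\phi_3+\phi_1\phi_2=\tfrac43\,n(n-1)(2n-1),
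$$
which agrees with the direct count in Section~\ref{sec:two}.

\subsection{Frames of three vectors}
The polynomial $h=T_1T_0(\phi(x_1)\phi(x_2))$ has coefficients
$$
h_{ij}=\sum_{p=0}^{\min(i,j)}\left(\psi_p\phi_{i+j+1-p}-\phi_p\psi_{i+j+1-p}\right)-\phi_i\psi_j.
$$
Setting $x_3=0$ in $T_2(h\,\phi(x_3))$ gives the polynomial $g$ with $g_{ij}=(\phi_{j+1}-\phi_j)h_{i0}-h_{i,j+1}$, and $N(3,n)=N(2,n)+\Phi(g)$. The first values are:
$$
\begin{array}{c|rrrrr|r|r}
n&g_{10}=g_{01}&g_{20}=g_{02}&g_{11}&g_{30}&g_{12}&\Phi(g)&N(3,n)\\ \hline
3&78&-68&180&-152&-88&40&80\\
4&472&232&1600&-672&832&848&960\\
5&1530&2152&6532&-304&8464&5296&5536
\end{array}
$$
By \eqref{eq:support}, it follows that $N^\circ(3,r)=80,\,640,\,1536$ for $r=3,4,5$. Finally, $N^\circ(3,6)=2^6\cdot16=1024$. This gives the formula for $N(3,n)$ in Theorem~\ref{thm:poly}.

\end{document}
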